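\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\gk}[1]{\tilde{\mathcal{E}}_{#1}}
\newcommand{\lcl}[1]{\widetilde{Cl}_{#1}}
\newcommand{\Ket}{K^{\text{\'et}}}
\newcommand{\ket}[2]{\Ket_{#1}(\OO^S_{#2})}
\newcommand{\Iw}{\mathrm{Iw}}
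\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\rk}{rk}

\title{Integral Tate Kernels, Galois Structure and the Gross Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a Galois extension of number fields with group $G$ and let $p$ be any prime. For all $i$ in an explicit congruence class of $1$, we show that $\ket{2i-1}{E}$ is isomorphic, as a $\Z_p[G]$-module, to the saturation of the universal norms of $E$. The latter is the Gross kernel exactly when the Gross--Jaulent conjecture holds. This lifts Hutchinson's isomorphisms modulo $p^n$ to an integral and equivariant one. For odd $p$ the modulus of the congruence is best possible for every $p$-group $G$. We also determine which families of groups occur as Tate kernels, up to a common summand, and as capitulation kernels in even \'etale $K$-theory.
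\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $E/F$ be a Galois extension of number fields with group $G$. Write $S$ for the set of $p$-adic primes and $\gk{E}$ for the Gross kernel of $E$. We want to know how far the Galois module $\gk{E}$ determines the groups $\ket{2i-1}{E}$, and through them the kernels of the natural maps $f_i$ on even \'etale $K$-groups.

Suppose for a moment that $p$ is odd and $\mu_p\subset F$. Following Greenberg \cite{Gr} and Assim and Movahhedi \cite{AM}, Hutchinson \cite{Hu} studies Tate kernels $D_F^{[i,n]}$ which are periodic in $i$ and which compute $\ket{2i-1}{F}/p^n$ for $i\ge2$ (if $p\nmid i$ or $\mu_{p^n}\subset F$). His main theorem is that $D_F^{[1,n]}\cong\gk{F}/p^n$ under the Gross--Jaulent conjecture. Hence $\ket{2i-1}{F}/p^n\cong\gk{F}/p^n$ when $i\equiv1\pmod{p^{m_n}}$, and this gives the order of $\Ker f_i$ for cyclic $p$-extensions. Since $m_n\to\infty$, a given $i$ is covered for only finitely many $n$. Vauclair \cite{Va} has since determined when two Tate kernels coincide, and Movahhedi and Nguyen Quang Do \cite{MN} have related them unconditionally to universal norms. These comparisons are all modulo $p^n$.

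We work instead with \emph{integral} Tate kernels $D_E(i)\subset H^1_S(E,\Z_p(i))$, for arbitrary $p$ and $E$. Let $g\ge1$ be least such that $p^{g+1}\nmid|G|$. Let $\nu_F(j)$ be the largest $w\le\infty$ such that the Galois group of $F$ acts trivially on $\Z/p^w(j)$. Let $\HH_E(1)$ be the finite group defined in section \ref{sec:tate}; under the Gross--Jaulent conjecture it is a subgroup of the logarithmic class group $\lcl{E}$. The results are as follows.

\begin{enumerate}
\item $D_E(i)=\ket{2i-1}{E}$ for $i\ge2$, and $D_E(1)\subset\gk{E}$ with equality if and only if the Gross--Jaulent conjecture holds for $(E,p)$.
\item If $p^c$ annihilates $\HH_E(1)$ and $\mu_{p^\infty}(E)$, then
\[
\ket{2i-1}{E}\cong D_E(1)\ \text{ as $\Z_p[G]$-modules whenever } \nu_F(i-1)\ge c+g
\]
(Corollary \ref{cor:main}). If $\nu_F(i-1)\ge c+g+n$, the isomorphism can be chosen to lift the natural one modulo $p^n$.
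\item For odd $p$, the bound $c+g$ cannot be lowered for any nontrivial $p$-group $G$ and any $c\ge0$ (Theorem \ref{thm:sharp}).
\item For odd $p$, no relation other than periodicity links the different twists. Every periodic family of subgroups isomorphic to $(\Z/p^n)^r$ is, up to a common summand, the family of Tate kernels of a number field (Theorem \ref{thm:kernels}). If $G$ is a $p$-group, the sequences $(\Ker f_i)_{i\ge2}$ arising from $G$-extensions of fields containing $\mu_p$ are exactly the sequences of finite abelian groups killed by $|G|$ which have $p$-power period (Corollary \ref{cor:cap}).
\end{enumerate}

Property (1) is a reformulation of theorems of Soul\'e \cite{So} and Kuz'min \cite{Ku}; the new results are (2), (3) and (4). The averaging argument in the proof of (2) is Maranda's \cite{Ma}. His theorem alone would not give the sharp bound, for which we deform the twist in a family and count homomorphisms in the manner of Lov\'asz \cite{Lo}. The examples behind (3) and (4) use genus theory as in Yahagi \cite{Ya} and Ozaki \cite{Oz}, who realised every finite $\Lambda$-module as an Iwasawa module, and free summands of unit groups as in Hajir, Maire and Ramakrishna \cite{HMR}. Here we need an equivariant construction, relative to an Iwasawa module which may be infinite.

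We do not prove the Gross--Jaulent conjecture. It is known to follow from the algebraic independence of $p$-adic logarithms, a proof of which has recently been announced by OpenAI (see \cite[\S3]{An}). We make no use of that announcement; granting it, $D_E(1)=\gk{E}$ for every $E$. Nor do we prove Schneider's conjecture on negative twists, and we do not treat (3) and (4) for $p=2$ or for groups other than $p$-groups.

Section \ref{sec:tate} proves (1) and (2), and section \ref{sec:gen} applies them to capitulation. Section \ref{sec:constr} constructs extensions with prescribed Iwasawa cohomology. The last two sections deduce (3) and (4) from this construction.

\textit{Notation:} $G_F^S$ is the Galois group of the maximal extension of $F$ unramified outside $p\infty$, and $H^k_S(F,-)$ is its continuous cohomology. For $i\ge2$ and $k=1,2$ we have $\ket{2i-k}{F}=H^k_S(F,\Z_p(i))$; when $p=2$ we take this as the definition. The layer of degree $p^n$ of the cyclotomic $\Z_p$-extension $F_\infty/F$ is $F_n$, and $\kappa$ is the cyclotomic character. $A^S(F)$ is the $p$-part of the $S$-class group and $X_F=\varprojlim A^S(F_n)$. The largest finite submodule of a module $M$ is $M^0$, and $M[a]$ and $M/a$ are the kernel and cokernel of $a$ on $M$. If $R$ is the completed group ring of a Galois group, $R^\sharp$ is $R$ with $\sigma$ acting by right multiplication by $\sigma^{-1}$.

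\section{Integral Tate Kernels}\label{sec:tate}

In this section $p$ is any prime. Let $\Gamma=\Gal(E_\infty/E)$, with topological generator $\gamma$, and let $\Lambda=\Z_p[[\Gamma]]=\Z_p[[T]]$, where $\gamma=1+T$. Put
\[
H^k_\Iw(E,j)=\varprojlim H^k_S(E_n,\Z_p(j))=H^k_S(E,\Lambda^\sharp(j)).
\]
We define $D_E(j)$ to be the group of elements of $H^1_S(E,\Z_p(j))$ having a nonzero multiple in the image of $H^1_\Iw(E,j)$, and we put
\[
\HH_E(j)=\bigl(H^2_\Iw(E,j)^0\bigr)_\Gamma .
\]
By Kummer theory, $H^1_S(E,\Z_p(1))=U^S_E\otimes\Z_p$, where $U^S_E$ is the group of $S$-units, and $X_E$ is a submodule of $H^2_\Iw(E,1)$ with $\Z_p$-torsion-free quotient. Thus $\HH_E(1)=(X_E^0)_\Gamma$. If $p$ is odd and $\mu_p\subset E$, then $\HH_E(j)=X_E^0(j-1)_\Gamma$ for all $j$.

The Gross kernel $\gk{E}$ is the kernel of the map $U_E^S\otimes\Z_p\to\bigoplus_{v|p}\Z_p$ given by the $\log_pN_{E_v/\Q_p}$. The Gross--Jaulent conjecture asserts that the rank $\delta_E$ of $\lcl{E}\cong(X_E)_\Gamma$ is zero.

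\begin{lem}\label{lem:ident}
If $i\ge2$, then $D_E(i)=\ket{2i-1}{E}$. The group $D_E(1)$ is contained in $\gk{E}$, and the quotient is $\Z_p$-free of rank $\delta_E$. If $\delta_E=0$, then $\HH_E(1)$ embeds in $\lcl{E}$.
\end{lem}
\begin{proof}
There are exact sequences
\[
0\to H^k_\Iw(E,i)_\Gamma\to H^k_S(E,\Z_p(i))\to H^{k+1}_\Iw(E,i)^\Gamma\to0 .
\]
For $i\ge2$ the group $H^2_S(E,\Z_p(i))$ is finite \cite{So}. Hence $H^2_\Iw(E,i)_\Gamma$ is finite, and so is $H^2_\Iw(E,i)^\Gamma$. This proves the first statement.

By Kuz'min \cite[Proposition 7.5]{Ku} (see also \cite[\S6]{Ja}), the image of $H^1_\Iw(E,1)$ lies in $\gk{E}$ with quotient $X_E^\Gamma$, which has rank $\delta_E$. The second statement follows, since $\gk{E}$ is saturated in $U^S_E\otimes\Z_p$. If $\delta_E=0$, then $(X_E/X_E^0)^\Gamma$ is finite and hence zero, which gives the third.
\end{proof}

We now put the Tate kernels into a family. Fix $j\ne0$ and $c\ge0$, with $c\ge1$ if $p=2$. Let $\Omega=\Z_p[[x]]$. Let $\gamma_F$ generate $\Gal(F_\infty/F)$ and let $\TT$ be $\Omega(j)$ twisted by the character $\gamma_F\mapsto(1+p^cx)^{-1}$. Then
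\[
\DD=H^1_S(E,\TT)
\]
is an $\Omega[G]$-module. If $\nu_F(i-j)>c$, then $\kappa^{j-i}$ factors through $\Gal(F_\infty/F)$, and we define $\xi_i\in p\Z_p$ by $\kappa^{j-i}(\gamma_F)=1+p^c\xi_i$. Thus $\TT/(x-\xi_i)=\Z_p(i)$ and $v_p(\xi_i)=\nu_F(i-j)-c$.

\begin{lem}\label{lem:family}
Suppose that $p^c\HH_E(j)=0$.

(a) If $i\ne0$ and $\nu_F(i-j)>c$, then $\TT\to\Z_p(i)$ induces an exact sequence of $G$-modules
\[
0\to\DD\xrightarrow{\,x-\xi_i\,}\DD\to D_E(i)\to0 .
\]

(b) If also $c\ge\nu_E(j)$, then $\DD\cong D_E(j)[[x]]$ as an $\Omega$-module.
\end{lem}
\begin{proof}
Take homomorphisms from a minimal projective resolution of $\Z_p$ over $\Z_p[[G_E^S]]$ into $\Lambda^\sharp(j)$. Since finite $p$-primary $G_E^S$-modules have finite cohomology, this gives a complex $P^0\to P^1\to\cdots$ of free $\Lambda$-modules of finite rank. It computes $H^*_\Iw(E,j)$, and its formation commutes with change of coefficient ring.

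Let $Z\subset P^2$ be the inverse image of the largest finite submodule of $P^2/\partial^1P^1$; that submodule is $H^2_\Iw(E,j)^0$. As $P^2/Z$ has no nonzero finite submodule, it has projective dimension at most one, so $Z$ is free. Let $Q$ be the complex $P^0\to P^1\to Z$.

Let $a=\kappa^{j-i}(\gamma)-1$. Then $H^1(Q/(T-a))$ is a subgroup of $H^1(P/(T-a))=H^1_S(E,\Z_p(i))$, and the quotient embeds in the torsion-free group $Z/(T-a)$. This subgroup contains the image of $H^1(Q)=H^1(P)$ with finite index, because $H^2(Q)$ is finite. That image is the image of $H^1_\Iw(E,i)$, since twisting identifies $\Lambda^\sharp(j)$ with $\Lambda^\sharp(i)$. Hence
\[
H^1(Q/(T-a))=D_E(i).
\]

Choose $\gamma$ so that it maps to $\gamma_F^{p^k}$ for some $k\ge0$. Over $E$ we have $\TT=\Lambda^\sharp(j)\otimes_\Lambda\Omega$, where $T\mapsto(1+p^cx)^{p^k}-1\in p^cx\Omega$. The map $\Lambda\to\Omega$ is injective, so $Z\otimes\Omega\to P^2\otimes\Omega$ is injective and $\DD=H^1(Q\otimes\Omega)$. After a choice of bases, the differentials of $Q\otimes\Omega$ have the form
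\[
\partial^r=\partial^r_0+p^cxB^r\qquad(r=0,1),
\]
where the $\partial_0^r$ are the differentials of $Q/T$.

The cokernel of $\partial_0^1$ is $\HH_E(j)$, which is killed by $p^c$. So $p^cB^1$ factors through $\partial^1_0$, and $\partial^1=\partial_0^1u$ with $u\equiv1\pmod x$. Therefore $H^2(Q\otimes\Omega)\cong\HH_E(j)[[x]]$, on which $x-\xi_i$ is injective. Also $H^0_S(E,\Z_p(i))=0$. The long exact sequence for multiplication by $x-\xi_i$ on $Q\otimes\Omega$ now gives (a).

The map $\partial_0^0$ is injective, and the torsion subgroup of its cokernel is that of $H^1_S(E,\Z_p(j))$, which has order $p^{\nu_E(j)}$. Under the hypothesis of (b), $p^c$ therefore factors through $\partial_0^0$, and $\partial^0=u'\partial_0^0$ with $u'\equiv1\pmod x$. Let $\pi$ be a projection of $P^1/T$ onto $W=\Ker\partial_0^1$. Then $u$ identifies $\DD$ with the cokernel of $\pi uu'\partial_0^0$ in $W[[x]]$. Since $\pi uu'$ is an automorphism of $W[[x]]$, this cokernel is isomorphic to $(\Coker(\partial^0_0:P^0/T\to W))[[x]]=D_E(j)[[x]]$.
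\end{proof}

\begin{lem}\label{lem:rigid}
Let $\DD$ be an $\Omega[G]$-module which is $\Omega$-isomorphic to $M[[x]]$ for a finitely generated $\Z_p$-module $M$. Write $\DD_\xi=\DD/(x-\xi)$. If $\xi\in p^g\Z_p$, then $\DD_\xi\cong\DD_0$ as $\Z_p[G]$-modules. If $\xi\in p^{g+n}\Z_p$ with $n\ge1$, the isomorphism can be chosen to induce the identity on $\DD/(x,p^n)$.
\end{lem}
\begin{proof}
Let $B$ be a finite $\Z_p[G]$-module, let $B^*$ be its Pontryagin dual, and put $V=(\DD\otimes_{\Z_p}B^*)_G$. Then $V/(x-\xi)$ is dual to $\Hom_G(\DD_\xi,B)$.

The norm map $V\to\DD\otimes B^*\cong(M\otimes B^*)[[x]]$ has kernel killed by $p^g$, and $x$ and $x-\xi$ are injective on its target. So $V[x]$ and $V[x-\xi]$ are killed by $p^g$, hence by $\xi$, and they are therefore equal. On the other hand, the ratio $|V/(x-\xi)|\,/\,|V[x-\xi]|$ is independent of $\xi\in p\Z_p$. Indeed it is multiplicative in short exact sequences, and $V$ has a finite filtration by finitely generated $\F_p[[x]]$-modules. Thus
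\[
|\Hom_G(\DD_\xi,B)|=|\Hom_G(\DD_0,B)|\quad\text{for every finite }B.
\]
By induction on $|B|$, the numbers of surjections onto $B$ also agree. Hence $\DD_\xi/p^m$ and $\DD_0/p^m$ are quotients of each other, and so isomorphic, for every $m$. An inverse limit of nonempty finite sets is nonempty, so $\DD_\xi\cong\DD_0$.

For the second statement, write the action of $h\in G$ on $M[[x]]$ as $\rho(h)=\rho_0(h)+x\rho_1(h)$, with $\rho_0$ constant. The sum $\sum_h\rho(h)\rho_0(h)^{-1}=|G|+x\Theta$ intertwines $\rho_0$ with $\rho$. Cancelling $x$, we get
\[
|G|\rho_1(h)+\rho(h)\Theta-\Theta\rho_0(h)=0 .
\]
Write $\xi=|G|\eta$ with $\eta\in p^n\Z_p$. Evaluating at $x=\xi$ and multiplying by $\eta$ shows that $1+\eta\Theta(\xi)$ is a $G$-isomorphism $\DD_0\to\DD_\xi$.
\end{proof}

\begin{thm}\label{thm:main}
Let $i,j$ be nonzero integers and let $c\ge0$, with $c\ge1$ if $p=2$. Suppose that $p^c\HH_E(j)=0$ and $\nu_F(i-j)\ge c+g$.

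(a) $\hat H^r(G,D_E(i))\cong\hat H^r(G,D_E(j))$ for all $r\in\Z$.

(b) If $c\ge\nu_E(j)$, then $D_E(i)\cong D_E(j)$ as $\Z_p[G]$-modules.

(c) If $c\ge\nu_E(j)$ and $\nu_F(i-j)\ge c+g+n$, then $D_E(i)/p^n$ and $D_E(j)/p^n$ are the same subgroup of $H^1_S(E,\Z/p^n(j))$, and the isomorphism in (b) can be chosen to induce the identity on it.
\end{thm}
\begin{proof}
We have $\xi_j=0$ and $\xi_i\in p^g\Z_p$. Multiplication by $|G|$ is null-homotopic on the Tate cochain complex of $\DD$. So $x$ and $x-\xi_i$ are homotopic endomorphisms of this complex and have isomorphic cones. By Lemma \ref{lem:family}(a), these cones compute the Tate cohomology of $D_E(j)$ and $D_E(i)$. This proves (a).

Parts (b) and (c) follow from Lemmas \ref{lem:family} and \ref{lem:rigid}. In (c), the two groups embed in $H^1_S(E,\Z/p^n(j))$ because the $D_E$ are saturated, and both are the image of $\DD$.
\end{proof}

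Taking $j=1$ and using Lemma \ref{lem:ident}, we obtain our main result.

\begin{cor}\label{cor:main}
Let $p^c$ annihilate $\HH_E(1)$ and $\mu_{p^\infty}(E)$. If $i\ge2$ and $\nu_F(i-1)\ge c+g$, then
\[
\ket{2i-1}{E}\cong D_E(1)\quad\text{as $\Z_p[G]$-modules.}
\]
For any such $i$, the $\Z_p[G]$-modules $\ket{2i-1}{E}$ and $\gk{E}$ are isomorphic if and only if the Gross--Jaulent conjecture holds for $(E,p)$. In that case $p^c$ may be any common annihilator of $\lcl{E}$ and $\mu_{p^\infty}(E)$.
\end{cor}

\begin{rem}\label{rem:hu}
Let $p$ be odd and $\mu_p\subset F$. If $i\ge2$, and $p\nmid i$ or $\mu_{p^n}\subset F$, then $D_F^{[i,n]}$ is the image of $H^1_S(F,\Z_p(i))$ modulo $p^n$ \cite[Corollaries 3.5 and 3.8]{Hu}. Moreover $D_F^{[j,n]}=D_F^{[i,n]}(j-i)$ when $i\equiv j\pmod{p^{m_n}}$ \cite[Corollary 2.4]{Hu}. Taking $i$ close to $1$ in Theorem \ref{thm:main}(c) gives $D_F^{[1,n]}=D_F(1)/p^n$. When $\delta_F=0$ this is the main theorem of \cite{Hu}.
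\end{rem}

\section{Capitulation Kernels: General Results}\label{sec:gen}

From now on $p$ is odd. Let $S'\supset S$ be a finite set of primes containing those ramified in $E/F$, and for $i\ge2$ let
\[
f_i:\Ket_{2i-2}(\OO_F^{S'})\to\Ket_{2i-2}(\OO_E^{S'})^G
\]
be the natural map. The odd $K$-groups do not depend on $S'$, and $\Z_p(i)$ has cohomology only in degrees $1$ and $2$. So the Hochschild--Serre spectral sequence gives, as in \cite{Ka} and \cite{AM},
\begin{equation}\label{eq:kahn}
\Ker f_i\cong H^1(G,D_E(i)),\qquad \Coker f_i\cong H^2(G,D_E(i)).
\end{equation}
Theorem \ref{thm:main}(a) therefore has the following two consequences. The first extends \cite[Corollary 4.4]{Hu} from the orders of these groups in cyclic $p$-extensions to their structure in all Galois extensions.

\begin{cor}\label{cor:gross}
Suppose that $\delta_E=0$ and $p^c\HH_E(1)=0$. If $\nu_F(i-1)\ge c+g$, then
\[
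\Ker f_i\cong H^1(G,\gk{E}),\qquad\Coker f_i\cong H^2(G,\gk{E}).
\]
\end{cor}

\begin{cor}\label{cor:period}
Suppose that $\mu_p\subset F$ and $p^eX_E^0=0$. If $i,j\ge2$ and $\nu_F(i-j)\ge e+g$, then $\Ker f_i\cong\Ker f_j$. In particular, the sequence $(\Ker f_i)_{i\ge2}$ has $p$-power period.
\end{cor}

\section{Extensions with Prescribed Iwasawa Cohomology}\label{sec:constr}

From now on $G$ is a $p$-group. Call $E/F$ \emph{admissible} if $F$ is totally imaginary, $E/F$ is unramified outside $p$, $E\cap F_\infty=F$, and each $p$-adic prime of $F$ has only one extension to $E_\infty$. Then $\Gal(E_\infty/F)=G\times\Gamma$, and $R=\Lambda[G]$ is a local ring; let $\m$ be its maximal ideal. Let $\pp_1,\dots,\pp_s$ be the $p$-adic primes. The $R$-module $N_E=H^2_\Iw(E,1)$ is an extension of $\Z_p^{s-1}$ by $X_E$. We use two types of admissible extension.
\begin{itemize}
\item[I.] $\mu_p\subset F$ and $s=1$.
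\item[II.] $\mu_p\not\subset F$ and $s=2$. Moreover, for every layer $L=E_n$ we have $A^S(L)=0$, and $H^1_S(L,\mu_q)\to L_{\pp_k}^\times/q$ is injective for $k=1,2$ and all powers $q$ of $p$.
\end{itemize}

Since $G_F^S$ has $p$-cohomological dimension at most two, the cohomology of $R^\sharp(1)$ is computed by a complex
\[
C^0\xrightarrow{\partial^0}C^1\xrightarrow{\partial^1}C^2
\]
of free left $R$-modules of finite rank, with differentials zero modulo $\m$, compatibly with change of coefficients \cite[\S1.6]{FK}. We have $\Coker\partial^1=N_E$ and $\rk C^k=\dim H^k_S(F,\mu_p)$. Let $d=\rk C^2$ and let $\beta_0$ be the least number of generators of $\partial^1C^1$. These are the minimal numbers of generators and relations of $N_E$. The Euler characteristic formula gives $\rk C^1=r_2(F)+\rk C^0+d$.

In type II, $C^0=0$. In type I, $C^0=R$; let $J$ be the kernel of $\kappa:R\to\Z_p$. For a finite right $R$-module $B$, the Galois invariants of $B\otimes_RR^\sharp(1)$ are the elements killed by $J$. Hence the coordinates of $\partial^0(1)$ generate $J$ as a right ideal. Note that $J$ is generated by $|G|$ elements.

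An \emph{enlargement} of $N_E$ is a surjection of $R$-modules $N\to N_E$ with finite kernel.

\begin{prop}\label{prop:step}
Let $E/F$ be of type I or II. Let $N\to N_E$ be an enlargement with kernel $M=R^t/Y$, where $Y$ has $\beta$ generators, and let $\sigma:C^2\to N$ lift the projection $C^2\to N_E$. Suppose that
\begin{itemize}
\item[(a)] $-\sigma\partial^1:C^1\to M$ lifts to a map $\rho:C^1\to R^t$ with $\rho\partial^0=0$;
\item[(b)] $r_2(F)\ge|G|+\beta_0+\beta+2d+t+2$.
\end{itemize}
Then for every sufficiently large power $q$ of $p$ there is a cyclic extension $F'/F$ of degree $q$, linearly disjoint from $E_\infty$, with the following properties. The field $F'$ has $s$ primes above $p$, the field $E'=EF'$ is admissible over $F'$, and the corestriction $N_{E'}\to N_E$ is isomorphic to the given enlargement.
\end{prop}
\begin{proof}
\textit{Step 1: a free summand.}
By Nakayama's lemma, at most $|G|$ coordinates of $\partial^0(1)$ suffice to generate $J$. After a change of basis, $\partial^0C^0$ therefore lies in the span of at most $|G|$ basis vectors. Adding at most $\beta_0$ more, we get a summand which maps onto $\partial^1C^1$. Modify the other basis vectors by elements of this summand so that $\partial^1$ kills them. On these vectors $\rho$ may be given any values in $Y$. Send $\beta$ of them to generators of $Y$ and the rest to zero. Then
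\begin{equation}\label{eq:N}
N=\Coker\bigl((\partial^1,\rho):C^1\to C^2\oplus R^t\bigr),
\end{equation}
and the complex $C$ has a direct summand $R^b$ in degree one on which $\rho$ vanishes, with $b\ge2d+t+2$.

\textit{Step 2: reduction to a finite layer.}
Write $N=R^{d+t}/Y_N$. By the Artin--Rees lemma, for all large $q$ and $n$ the ideal $\mathfrak a=(q,\gamma^{p^n}-1)$ satisfies
\[
M\cap\mathfrak aN=0,\qquad Y_N\cap\mathfrak aR^{d+t}\subset\m Y_N .
\]
Fix such $q$ and $n\ge1$, with $\mu_q\subset E_n$ in type I. Put $L=E_n$ and $\Pi=\Gal(L/F)$. A bar denotes reduction modulo $\mathfrak a$, so that $\bar R=\Z/q[\Pi]$ and $\bar N_E=H^2_S(L,\mu_q)$.

It is enough to find $F'$ with an isomorphism $\bar N_{E'}\cong\bar N$ compatible with the maps to $\bar N_E$. Indeed $N=N_E\times_{\bar N_E}\bar N$, so we then get a map $N_{E'}\to N$ over $N_E$ which is an isomorphism modulo $\mathfrak a$. By Nakayama's lemma it is surjective, and $N_{E'}=R^{d+t}/Y'$ with $Y'\subset Y_N\subset Y'+\mathfrak aR^{d+t}$. Hence $Y_N=Y'+\m Y_N$, and so $Y'=Y_N$.

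\textit{Step 3: choice of primes.}
Let $U=H^1_S(L,\mu_q)=H^1(\bar C)\subset L^\times/q$. All primes $\el$ of $F$ chosen below will be distinct, prime to $p$, and split completely in $L(\mu_q)$, and each comes with a chosen prime of $L(\mu_q)$ above it. Fix a generator of $\mu_q$. The $q$th power residue symbol then gives a map
\[
\red_\el:U\to\bigoplus_{w|\el}(\OO_L/w)^\times/q\cong\bar R .
\]
Under $\Hom_{\bar R}(U,\bar R)\cong\Hom(U,\mu_q)$ it corresponds to the Frobenius of the chosen prime in $L(\mu_q,\sqrt[q]{U})/L(\mu_q)$. As $p$ is odd, $U$ injects into $L(\mu_q)^\times/q$. By Chebotarev's theorem we can thus choose $\Sigma=\{\el_1,\dots,\el_t\}$ so that $(\red_{\el_1},\dots,\red_{\el_t})$ is the map $U\to\bar R^t$ induced by $\rho$.

Let $\XX=\Spec\OO^S_L$, let $\jmath$ be the inclusion of the complement of the primes above $\Sigma$, and put $H_\Sigma=H^2_{\text{\'et}}(\XX,\jmath_!\mu_q)$. The complex $R\Gamma(\XX,\jmath_!\mu_q)$ is the fibre of the restriction map
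\[
\bar C\to\bigoplus_{w|\Sigma}R\Gamma(\OO_L/w,\mu_q)\simeq\bar R^t\oplus\bar R^t[-1].
\]
Hence $H_\Sigma=\Coker(\partial^1,\rho')$, where $\rho':\bar C^1\to\bar R^t$ kills $\partial^0\bar C^0$ and induces the same map on $U$ as $\rho$. Since $\bar R$ is self-injective, $\rho'-\bar\rho$ factors through $\partial^1:\bar C^1\to\bar C^2$. By \eqref{eq:N}, $H_\Sigma\cong\bar N$ over $\bar N_E$.

Let $L_\Sigma$ be the maximal abelian extension of $L$ of exponent dividing $q$ which is unramified outside $\Sigma$ and split at the $p$-adic primes. We have exact sequences, with the same first map,
\begin{equation}\label{eq:ray}
\begin{gathered}
U\to\bar R^{\Sigma}\to H_\Sigma\to H^2_S(L,\mu_q)\to0,\\
U\to\bar R^{\Sigma}\to\Gal(L_\Sigma/L)\to A^S(L)/q\to0 .
\end{gathered}
\end{equation}
Since $|H^2_S(L,\mu_q)|=q^{s-1}|A^S(L)/q|$, they give $|H_\Sigma|=q^{s-1}[L_\Sigma:L]$. They also show that $\Gal(L_\Sigma/L)$ is generated over $\bar R$ by $h=d+t$ elements.

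Let $V$ be the kernel of $U\to L_{\pp_1}^\times/q$. In type II, $V=0$. In type I, $V$ is the Kummer group of $L_\emptyset/L$, so it is dual to $\bar N_E$ and its socle has dimension $d$. In both cases, comparing socles, we can choose $h+2$ basis vectors $u_0,\dots,u_h,u_*$ of $\bar R^b\subset U$ whose span $U_1$ meets $V$ trivially.

The primes above $\pp_1$ do not split at all in $L(\mu_q,\sqrt[q]{U_1})/L(\mu_q)$, and they split completely in $L_\Sigma(\mu_q)/L(\mu_q)$. So these two extensions are linearly disjoint. Also $L_\Sigma\cap L(\mu_q)=L$, since this intersection lies in $E_\infty$. We may therefore prescribe independently the restriction of $\red_\qq$ to $U_1$ and the Frobenius in $L_\Sigma/L$ of the chosen prime above $\qq$. Choose $\qq_0,\dots,\qq_h$, and put $\Sigma'=\Sigma\cup\{\qq_0,\dots,\qq_h\}$, so that:
\begin{itemize}
\item[(i)] $\red_{\qq_k}(u_l)=\delta_{kl}$ and $\red_{\qq_k}(u_*)=0$;
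\item[(ii)] the Frobenius elements at $\qq_1,\dots,\qq_h$ generate $\Gal(L_\Sigma/L)$ over $\bar R$;
\item[(iii)] the product of the Frobenius elements at all primes of $\Sigma'$ is trivial in $\Gal(L_\emptyset/L)$.
\end{itemize}
Condition (iii) is met by the choice of $\qq_0$. The maps $\red_{\el_k}$ vanish on $U_1$. So (i) and the sequences \eqref{eq:ray} for $\Sigma$ and $\Sigma'$ give $H_{\Sigma'}=H_\Sigma$ and $L_{\Sigma'}=L_\Sigma$.

\textit{Step 4: the field $F'$.}
In the id\`ele group $\mathbb I_F$, let $\mathcal J$ be $\prod_{v\nmid p\infty}\OO_v^\times$, multiplied by $F_{\pp_2}^\times$ in type II. Define $\chi:\mathcal J\to\mu_q$ to be the $q$th power residue symbol at the primes of $\Sigma'$ and trivial at the other $v\nmid p$. In type II, the element $\sum_{\tau\in\Pi}\tau u_*$ has order $q$ in $U$, and hence in $L_{\pp_2}^\times/q$. So $N_{L/F}u_*$ has order $q$ in $F_{\pp_2}^\times/q$, and we define $\chi$ on $F_{\pp_2}^\times$ so that it sends $N_{L/F}u_*$ to a generator.

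We claim that $\chi$ is trivial on $\mathcal J\cap F^\times\mathbb I_F^q$. If $yz^q$ lies in this group, with $y\in F^\times$, then the image of $y$ in $L^\times/q$ lies in $V$. In type II this forces $y\in F^{\times q}$, since $V=0$ and $\mu_p\not\subset L$. In type I we have $\sqrt[q]{y}\in L_\emptyset$, and $\chi(yz^q)=1$ by (iii). This proves the claim.

Hence $\chi$ extends to an id\`ele class character of order $q$. Let $F'$ be its class field. Then $F'/F$ is totally ramified at $\Sigma'$ and unramified outside $\Sigma'\cup S$. In particular it is linearly disjoint from $E_\infty$. Put $L'=LF'$ and $\Delta=\Gal(L'/L)$.

Each $p$-adic prime has decomposition group $\Delta$ in $L'/L$. In type I, the subextension of degree $p$ would otherwise lie in $L_{\Sigma'}=L_\Sigma$, which is unramified at $\qq_0$. In type II, the norm residue symbol of $u_*$ at $\pp_2$ generates $\Delta$. Its symbols outside $S$ are trivial, so by reciprocity its symbol at $\pp_1$ also generates $\Delta$. As $n\ge1$, each decomposition group maps onto the Frattini quotient of $\Gal(E'_\infty/F)$, and so is the whole group. Thus $F'$ has $s$ primes above $p$ and $E'/F'$ is admissible.

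\textit{Step 5: genus theory.}
Let $A=A^S(L')/q$ and let $L^*/L'$ be the class field of $A_\Delta$. Since $\Delta$ is cyclic, $L^*/L$ is abelian. The decomposition group $\Delta_k\subset\Gal(L^*/L)$ of $\pp_k$ maps isomorphically onto $\Delta$, so $\Gal(L^*/L)=\Delta_1\times A_\Delta$ has exponent $q$. In type II, the reciprocity law for $u_*$ in $L^*/L$ shows that $\Delta_1=\Delta_2$. So in both types the fixed field of $\Delta_1$ lies in $L_{\Sigma'}=L_\Sigma$. Conversely $L'L_\Sigma\subset L^*$ by Abhyankar's lemma. Hence $A_\Delta\cong\Gal(L_\Sigma/L)$.

By (ii), $A_\Delta$ is generated by the primes of $L'$ above $\qq_1,\dots,\qq_h$. These primes are fixed by $\Delta$, so Nakayama's lemma gives $A=A_\Delta$. Therefore
\[
|H^2_S(L',\mu_q)|=q^{s-1}[L_\Sigma:L]=|H_{\Sigma'}| .
\]

Finally, let $\pi:\Spec\OO_{L'}^S\to\XX$ be the natural map. The trace $\pi_*\mu_q\to\mu_q$ is surjective away from $\Sigma'$. At the primes above $\Sigma'$ it is multiplication by the ramification index $q$, hence zero. Its image is thus $\jmath'_!\mu_q$, where $\jmath'$ is the inclusion of the complement of these primes. As $\XX$ has $p$-cohomological dimension at most two, we get a $\Pi$-equivariant surjection
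\[
\bar N_{E'}=H^2_S(L',\mu_q)\to H_{\Sigma'}\cong\bar N
\]
which lifts the corestriction. The two groups have the same order, so it is an isomorphism. By Step 2 the proof is complete.
\end{proof}

\begin{thm}\label{thm:real}
Let $G$ be a finite $p$-group.

(I) There is an extension $E_0/F_0$ of type I with group $G$, where $F_0=\Q(\mu_{p^r})$ and $r$ is as large as we please, with the following property. For every enlargement $N$ of $N_{E_0}$ there are finite extensions $F/F_0$ of arbitrarily large degree, linearly disjoint from $E_{0,\infty}$, such that $E=E_0F$ is of type I over $F$ and $N_E\cong N$.

(II) For every enlargement $N$ of the trivial $R$-module $\Z_p$ there is an admissible extension $E/F$ with group $G$ such that $s=2$, $\mu_p\not\subset E$, $F\cap\Q_\infty=\Q$ and $N_E\cong N$.
\end{thm}
\begin{proof}
(I) Let $k=\Q(\mu_{p^\infty})$. By the theorem of Ferrero and Washington, its module $X_k$ is finitely generated over $\Z_p$, and the maximal pro-$p$ quotient of $G_k^S$ is free \cite[\S XI.3]{NSW}. The group $H^1_S(k,\F_p)$ is infinite, whereas the kernel $\Hom(X_k,\F_p)$ of localisation at the $p$-adic prime is finite. So there is a surjection from $G_k^S$ to the Frattini quotient of $G$ which stays surjective on the decomposition group. By freeness it lifts to $G$.

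For all large $r$, the resulting extension of $k$ comes from an extension $E_0/F_0$ of type I with $F_0=\Q(\mu_{p^r})$. The $\Z_p[G]$-module $N_{E_0}$ does not depend on $r$. Its $G$-coinvariants are $X_k$, so it is generated over $\Z_p$ by a finite number $\lambda$ of elements. Hence $d\le\lambda$ and $\beta_0\le\lambda(|G|+1)$ for all $r$. We take $r$ so large that $r_2(F_0)\ge|G|+\beta_0+2d+2$.

Now let $N$ be an enlargement with kernel $M=R^t/Y$. First apply Proposition \ref{prop:step} to the trivial enlargement, with $q$ large and $qM=0$. We get $E^{(1)}/F^{(1)}$ of type I, with $[F^{(1)}:F_0]=q$, for which corestriction identifies $N_{E^{(1)}}$ with $N_{E_0}$. For large $q$, condition (b) holds for $F^{(1)}$ and $N$. It remains to check (a); a second application of the proposition then proves (I).

Represent corestriction by a map of complexes $\phi:C_{E^{(1)}}\to C_{E_0}$. On $H^0$ with coefficients $R^\sharp(1)/J=\Z_p$ it is multiplication by $q$, so $\phi^0(1)\in qR+J$. Choose $\sigma$ for $E_0$ and any lift $\rho_0:C^1_{E_0}\to R^t$ of $-\sigma\partial^1$. Then $y=\rho_0\partial^0(1)$ lies in $Y\cap JR^t$. The map $\rho=\rho_0\phi^1$ lifts $-\sigma\phi^2\partial^1$, and
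\[
\rho\partial^0(1)=\phi^0(1)y\in qJR^t+JY\subset JY,
\]
because $qR^t\subset Y$. The coordinates of $\partial^0(1)$ generate $J$ as a right ideal, so we can correct $\rho$ by a map $C^1_{E^{(1)}}\to Y$ to get $\rho\partial^0=0$.

(II) Let $k=\Q(\varpi)$, where $\varpi^2-\varpi+p=0$. Then $p=\varpi\bar\varpi$ splits in $k$. Counting reduced binary quadratic forms, the class number is at most $\sum_{a<\sqrt{4p/3}}a<p$. So $\varpi,\bar\varpi$ is a basis of $H^1_S(k,\mu_p)$. In either $p$-adic completion, one of these has valuation one and the other is congruent to $1-p$ modulo $p^2$. Hence both localisation maps $H^1_S(k,\mu_p)\to\Q_p^\times/p$ are isomorphisms.

Let $\tilde k$ be the maximal pro-$p$ extension of $k$ unramified outside $p$. By Poitou--Tate duality $H^2_S(k,\F_p)=0$, so $\Gal(\tilde k/k)$ is free of rank two. By class field theory both $p$-adic decomposition groups map onto its Frattini quotient, so they are the whole group. In particular $A^S(L)=0$ for each finite extension $L/k$ in $\tilde k$.

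The completions $L_{\pp}$ do not contain $\mu_p$. So, for $L/k$ Galois, the $p$-torsion invariants of $\Gal(L/k)$ in the kernel of $H^1_S(L,\mu_q)\to L_\pp^\times/q$ form the kernel of $H^1_S(k,\mu_p)\to\Q_p^\times/p$, which is zero. Thus the first kernel is zero too. The same follows for all $L$ on passing to the Galois closure.

Let $F$ be the layer of degree $p^m$ of a $\Z_p$-extension of $k$ linearly disjoint from $k_\infty$. Then $\Gal(\tilde k/F)$ is free of rank $p^m+1$. For large $m$ its map to $\Gamma$ extends to a surjection onto $G\times\Gamma$, and this gives $E/F$ of type II with $N_E=\Z_p$. Condition (a) is empty since $C^0=0$, and (b) holds for large $m$ since $r_2(F)=p^m$. Now apply Proposition \ref{prop:step}.
\end{proof}

\section{Capitulation Kernels: Sharpness of the Modulus}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Let $p$ be odd, let $G$ be any group of order $p^g>1$, and let $c\ge0$. There is an extension $E/F$ with group $G$ such that:
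\begin{itemize}
\item[(a)] $\mu_p\not\subset E$, $\delta_E=0$, and $\HH_E(1)\cong\lcl{E}$ has exponent $p^c$;
\item[(b)] $w=\nu_F(i-1)$ takes every positive value as $i$ runs over the integers $\ge2$;
\item[(c)] if $w\ge\max(c,1)$, then $\Ker f_i$ is cyclic of order $p^{\min(g,\,w-c)}$.
\end{itemize}
Consequently the bound $c+g$ in Corollaries \ref{cor:main} and \ref{cor:gross} cannot be replaced by $c+g-1$.
\end{thm}
\begin{proof}
Let $I$ be the augmentation ideal of $\Z_p[G]$, and let $N=\Z_p[G]/p^cI$ with $\Gamma$ acting trivially. This is an enlargement of $\Z_p$; take $E/F$ as in Theorem \ref{thm:real}(II). Then $X_E$ is the torsion subgroup $I/p^cI$ of $N$, which gives (a). Part (b) holds because $F\cap\Q_\infty=\Q$.

Let $a=\kappa^{1-i}(\gamma)-1$, so that $v_p(a)=w$. The complex $C/(T-a)$ gives an exact sequence
\[
0\to\ket{2i-1}{E}\to C^1/(T-a)\to C^2/(T-a)\to\Z_p[G]/\mathfrak b\to0,
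\]
where $\mathfrak b=p^w\Z_p[G]+p^cI$ and the middle terms are $\Z_p[G]$-free. Division by $p^c$ identifies $\mathfrak b$ with the kernel of the augmentation $\Z_p[G]\to\Z/p^{w-c}$. By \eqref{eq:kahn} and dimension shifting,
\[
\Ker f_i\cong\hat H^0(G,\mathfrak b)\cong\hat H^{-1}(G,\Z/p^{w-c})=(\Z/p^{w-c})[p^g].
\]
This proves (c).

By Corollary \ref{cor:gross}, it follows that $H^1(G,\gk{E})$ has order $p^g$. If $c+g\ge2$ and $w=c+g-1$, then $H^1(G,\ket{2i-1}{E})$ has order $p^{g-1}$, so the conclusions of both corollaries fail.

If $c=0$ and $g=1$, the lower bound would impose no condition on $i$. In that case take $F=\Q$, $E=\Q_1$ and $i=2$. Then $\ket{3}{E}$ is finite and $\gk{E}$ is not, so Corollary \ref{cor:main} fails. For Corollary \ref{cor:gross}, take instead the extension $E/F$ constructed above with $N=\Z_p$, over a base $k=\Q(\varpi)$ as in the proof of Theorem \ref{thm:real}(II). The extension of type II found there already has $N_E=\Z_p$, and lies in $\tilde k$. For $i\ge2$ divisible by $p-1$ we have $H^2_S(k,\Z/p(i))=H^2_S(k,\F_p)=0$, hence $\ket{2i-2}{F}=0$ because $\Gal(\tilde k/F)$ is free. So $\Ker f_i=0$, while $H^1(G,\gk{E})$ has order $p$.
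\end{proof}

\section{Tate Kernels and Capitulation Kernels: Prescribed Families}\label{sec:univ}

Fix $E_0/F_0$ as in Theorem \ref{thm:real}(I), and put $a_i=\kappa(\gamma)^{1-i}-1$. The map $i\mapsto a_i$ is a homeomorphism of $\Z_p$ onto an open subgroup of $p\Z_p$. A subscript $i$ on a map of $R$-modules denotes reduction modulo $T-a_i$. For any $E/F$ of type I over $F_0$ as in that theorem, the complex $C/(T-a_i)$ computes $H^*_S(E,\Z_p(i))$. Its $H^2$ is finite for $i\ge1$; for $i=1$ it is $A^S(E)$. Its $H^1$ is $\ket{2i-1}{E}$ for $i\ge2$ and $U_E^S\otimes\Z_p=\gk{E}$ for $i=1$.

\begin{lem}\label{lem:approx}
Let $e$ be at least the number of generators of $N_{E_0}$ and let $\nu\ge1$. Let $B_i:\Z_p[G]^m\to\Z_p[G]^e$ be a family of $\Z_p[G]$-linear maps which has $p$-power period in $i$. Then there are an extension $E/F$ of type I with $F\supset F_0$, integers $m',z,u\ge0$, and an isomorphism $C^1\oplus R^u\cong R^{m+m'+z}$ with the following property. For every $i\ge1$ it carries $\Ker\partial^1_i$ onto $\Ker B_i'\oplus\Z_p[G]^z$, where
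\[
B'_i:\Z_p[G]^{m+m'}\to\Z_p[G]^e,\qquad B'_i\equiv(B_i,0)\pmod{p^\nu}.
\]
\end{lem}
\begin{proof}
Write $N_{E_0}=R^e/Y_0$; this is a torsion $\Lambda$-module. As $G$ is a $p$-group and $p$ is odd, $\Q_p[G]$ is a product of matrix algebras over fields. Hence $R[1/p]$ is a product of matrix algebras over principal ideal domains, and $Y_0[1/p]$ is free of rank $e$ over it. Choose an isomorphism $\iota:R[1/p]^e\to Y_0[1/p]$ and an integer $k$ with $\iota(R^e)\subset Y_0\subset\iota(p^{-k}R^e)$.

Polynomials are dense in the continuous functions on a compact subset of $\Q_p$. So there is a matrix $B(T)$ over $\Q_p[G][T]$ with $B(a_i)\equiv B_i\pmod{p^\nu}$ for all $i$. Choose $l\ge0$ such that $p^lB(T)$ is integral, and a map $B^+:R^{m'}\to R[1/p]^e$ with image $\iota^{-1}\bigl((p,T)^{k+l+\nu}Y_0\bigr)$. The image of
\[
A=\iota\circ(p^lB,B^+):R^{m+m'}\to R^e
\]
has finite index in $Y_0$, so $N=\Coker A$ is an enlargement of $N_{E_0}$.

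For $i\ge1$ the group $N_{E_0}/(T-a_i)$ is finite, so $\iota$ induces an automorphism of $\Q_p[G]^e$ at $T=a_i$. Hence $A_i$ has the same kernel as $B_i'=(B(a_i),p^{-l}B^+(a_i))$, and this map is congruent to $(B_i,0)$ modulo $p^\nu$.

Take $E/F$ as in Theorem \ref{thm:real}(I) with $N_E\cong N$. Over the local ring $R$, every presentation of $N$ is equivalent to the minimal one with an identity block and zero columns added. The presentation $\partial^1$ has no identity block, and its number of zero columns grows with $r_2(F)$. So if $[F:F_0]$ is large, then $\partial^1\oplus\mathrm{id}_{R^u}$ is equivalent to $(A,0)$ for some $u$, where $0$ consists of $z\ge0$ columns.
\end{proof}

When $\mu_{p^n}\subset F$, we regard $D_F^{[i,n]}$ as a subgroup of $F^\times/F^{\times p^n}$ by untwisting. These subgroups are isomorphic to $(\Z/p^n)^{1+r_2(F)}$ and have $p$-power period in $i$, by Remark \ref{rem:hu}. The next theorem is the converse.

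\begin{thm}\label{thm:kernels}
Let $V$ be a finite abelian group killed by $p^n$, generated by subgroups $V_i\cong(\Z/p^n)^r$, $i\in\Z$, which have $p$-power period in $i$. Then there are a number field $F\supset\mu_{p^n}$ with one $p$-adic prime, a free $\Z/p^n$-module $W$, and an injection
\[
V\oplus W\to F^\times/F^{\times p^n}
\]
which carries $V_i\oplus W$ onto $D_F^{[i,n]}$ for every $i\in\Z$.
\end{thm}
\begin{proof}
Take $G=1$ and $F_0\supset\mu_{p^n}$. Embed $V$ in $(\Z/p^n)^m$, with $e=m-r$ at least the number of generators of $N_{E_0}$. Each $V_i$ is a direct summand of $(\Z/p^n)^m$. So we can choose a periodic family of surjections $B_i:\Z_p^m\to\Z_p^e$ whose kernels reduce to the $V_i$. Apply Lemma \ref{lem:approx} with $\nu=n$. The maps $B_i'$ are surjective, so $\Ker B'_i$ reduces to $V_i\oplus(\Z/p^n)^{m'}$.

Since $\mu_{p^n}\subset F$, the map $\partial^0$ vanishes modulo $(T,p^n)$, and $H^1_S(F,\mu_{p^n})$ is a subgroup of $C^1/(T,p^n)$. By Remark \ref{rem:hu}, for $i\ge2$ the group $D_F^{[i,n]}$ is the image there of $\Ker\partial_i^1$. This proves the theorem for $i\ge2$, with $W=(\Z/p^n)^{m'+z}$. Both families are periodic, so it holds for all $i$.
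\end{proof}

\begin{exa}
Take $n=1$. Then $D_F^{[2,1]}$ is the classical Tate kernel and $D_F^{[1,1]}=\gk{F}/p$. Also $D_F^{[0,1]}$ is the Kummer radical of the first layers of the $\Z_p$-extensions of $F$, provided Leopoldt's conjecture holds \cite{Gr}. It does hold for our fields, because it holds for the abelian field $F_0$ and $N_F\to N_{F_0}$ has finite kernel. Greenberg showed that such radicals can differ. By Theorem \ref{thm:kernels}, up to a common summand they can be \emph{any} three subspaces of equal dimension.
\end{exa}

\begin{thm}\label{thm:modules}
Let $G$ be a $p$-group. Let $(\mathcal L_i)_{i\ge1}$ be a sequence of $\Z_p[G]$-lattices with $p$-power period, such that each $\mathcal L_i\otimes\Q_p$ is free over $\Q_p[G]$. Then there is an extension $E/F$ of type I with group $G$ for which there are exact sequences of $\Z_p[G]$-modules
\[
0\to\Z_p[G]\to\mathcal L_i\oplus\Z_p[G]^{z_i}\to D_E(i)\to0\qquad(i\ge1).
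\]
\end{thm}
\begin{proof}
Dualising a surjection from a free module onto the dual of $\mathcal L_i$, we embed $\mathcal L_i$ in a free module with torsion-free quotient. This quotient is rationally free, so it embeds with finite index in a free module. Add identity blocks and zero columns to the resulting matrices. We get a periodic family $B_i:\Z_p[G]^m\to\Z_p[G]^e$, with $e$ as large as we like, such that $\Coker B_i$ is finite and $\Ker B_i$ is the sum of $\mathcal L_i$ and a free module.

Apply Lemma \ref{lem:approx} with $p^{\nu-1}$ killing all the $\Coker B_i$. Then $B'_i=(B_i,0)(1+p\Theta_i)$ for some endomorphism $\Theta_i$. So $\Ker B_i'$, and hence $\Ker\partial_i^1$, is the sum of $\mathcal L_i$ and a free module. Finally, $\partial_i^0:\Z_p[G]\to\Ker\partial^1_i$ is injective with cokernel $D_E(i)$.
\end{proof}

\begin{cor}\label{cor:cap}
Let $p$ be odd, let $G$ be a $p$-group, and let $(A_i)_{i\ge2}$ be a sequence of finite abelian groups. The following are equivalent.
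\begin{itemize}
\item[(a)] There is an extension of number fields $E/F$ with group $G$ and $\mu_p\subset F$ such that $\Ker f_i\cong A_i$ for all $i\ge2$.
\item[(b)] Each $A_i$ is killed by $|G|$, and up to isomorphism the sequence has $p$-power period.
\end{itemize}
When these hold, $E/F$ can be chosen unramified outside $p$, with only one $p$-adic prime in $E$.
\end{cor}
\begin{proof}
That (a) implies (b) follows from \eqref{eq:kahn} and Corollary \ref{cor:period}. Conversely, give $A_i$ the trivial $G$-action and let $\mathcal L_i$ be a second syzygy of $A_i$ over $\Z_p[G]$, chosen periodically. Then $\mathcal L_i$ is rationally free, and $H^1(G,\mathcal L_i)\cong\hat H^{-1}(G,A_i)=A_i$. Now apply Theorem \ref{thm:modules} and \eqref{eq:kahn}.
\end{proof}

\end{document}
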